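\documentclass[reqno]{amsart}

\usepackage{amssymb,mathtools,mathrsfs,a4wide}
\usepackage[utf8]{inputenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ld}{L^2_\diamond(\partial\Omega)}
\newcommand{\Hd}[1]{H^{#1}_\diamond(\partial\Omega)}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of regularity for the logarithmic forward map of EIT]
{A short proof of regularity for the logarithmic forward map of electrical
impedance tomography}
\author{Claude}
\date{Autonomous unpublished manuscript}

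\begin{abstract}
Garde, Hyv\"onen, and Kuutela proved that the logarithm of the
Neumann-to-Dirichlet map on a Lipschitz domain is a Fr\'echet differentiable
function of the log-conductivity, and that the derivative is locally Lipschitz
continuous with values in the bounded operators on mean-free square integrable
functions. This work gives a short, elementary proof of their theorem. The
solutions of the Robin problem, taken for all values of the Robin parameter at
once, define an isometry from boundary currents to interior fields. The
difference of two logarithms is a multiplication operator placed between two
such isometries, and the theorem can be read off from this formula. The proof
also shows that the map and its derivative are globally Lipschitz continuous
with constant one, whatever the domain.
\end{abstract}

\maketitle

{\narrower\noindent Keywords: electrical impedance tomography,
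Neumann-to-Dirichlet map, operator logarithm, Fr\'echet derivative, Robin
problem.\par\medskip
\noindent 2010 Mathematics Subject Classification: 35J25, 35R30, 46T20,
47A60.\par}

\section{Introduction}

\emph{Electrical impedance tomography} (EIT) seeks the conductivity $\sigma$ of
a body $\Omega$ from currents and voltages on its surface. In the continuum
model, the potential satisfies
\[
  \nabla\cdot(\sigma\nabla u)=0 \qquad \text{in } \Omega,
\]
and the data are given by the \emph{Neumann-to-Dirichlet} (ND) map
$\Lambda(\sigma)$; see the surveys \cite{Borcea02,Cheney99,Uhlmann09}.

Many reconstruction methods linearize the dependence of the data on the
unknown, so it matters how the two are parametrized. Hyv\"onen and Mustonen
\cite{HM18} proposed taking logarithms of both, which leads to the
\emph{completely logarithmic forward map}
$L\colon\kappa\mapsto\log\Lambda(\e^\kappa)$. They observed small linearization
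errors numerically and proved that finite-dimensional approximations of $L$ are
differentiable. The obstacle in infinite dimensions is that the spectrum of
$\Lambda(\sigma)$ accumulates at the singularity of the logarithm.

Garde, Hyv\"onen, and Kuutela \cite{GHK20} overcame this obstacle. They showed
that $L$ is continuously Fr\'echet differentiable and that its derivative,
unlike $L$ itself, consists of $L^2$-bounded operators. Their proof, the only
one we know of, replaces $\Lambda(\sigma)$ by $\Lambda(\sigma)+\tau I$ and
differentiates the logarithm twice, using the theory of operator differentiable
functions \cite{Pedersen00}. It then bounds both derivatives uniformly in
$\tau$, establishes rates of convergence as $\tau\to0$, and couples $\tau$ to
the size of the perturbation. The uniform bounds rest on a family of equivalent
Sobolev norms, which are compared through monotonicity of the ND map and the
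L\"owner--Heinz inequality.

We give a proof that needs none of these steps. To a boundary current $f$ we
assign the field $V_\kappa f=\e^{\kappa/2}\nabla u$, where $u$ solves the
conductivity equation with the Robin condition
$\e^\kappa\partial_\nu u+tu=f$. Regarded as a function of both $t>0$ and
$x\in\Omega$, this field has the same $L^2$ norm as $f$. Testing the Robin
problem in two ways gives
\begin{equation}\label{eq:intro}
  L(\kappa+\eta)-L(\kappa)=-2\,V_\kappa^*\sinh(\eta/2)\,V_{\kappa+\eta}
  \qquad\text{and}\qquad
  \|V_{\kappa+\eta}-V_\kappa\|\le\tfrac12\|\eta\|_{L^\infty(\Omega)}.
\end{equation}
It follows at once that the derivative is $\eta\mapsto-V_\kappa^*\eta V_\kappa$
and that it is Lipschitz continuous in $\kappa$.

The ingredients have clear precedents. Writing a difference of logarithms as an
integral of resolvents is classical; Lashkari, Liu, and Rajagopal \cite{LLR18}
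use it to perturb logarithms of unbounded positive operators. Robin-to-Dirichlet
maps on Lipschitz domains are standard, see, e.g., \cite{GM08}, and our formula
for the difference of two of them is a Robin version of Alessandrini's identity
\cite{Alessandrini88}. The scalar integral behind the isometry already appears
in the proof of \cite[Lemma~3.2]{GHK20}, where it bounds the derivative, and
our formula for the derivative is a factorization of the one in
\cite[Proposition~3.3]{GHK20}. What we add is to measure everything in the
interior energy norm, where that bound becomes an equality, and to treat finite
differences directly. No result of \cite{GHK20} is used.

The remainder of this section fixes notation. Section~\ref{sec:setting} defines
$L$ and states the results. Section~\ref{sec:robin} constructs $V_\kappa$ and
establishes \eqref{eq:intro}, from which the results are deduced in
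Section~\ref{sec:proofs}. Appendix~\ref{app:defined} verifies the known fact
that $L$ is well defined.

\subsection{Notation and terminology}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded Lipschitz domain. The
space $L^\infty(\Omega)$ is real, its norm is written $\|\cdot\|_\infty$, and
$L^\infty_+(\Omega)$ consists of its elements with positive essential infimum.
The other function spaces are complex. We write $\LL(X,Y)$ for the bounded
linear operators from $X$ to $Y$, and $\LL(X)=\LL(X,X)$.

The bracket $\langle\cdot,\cdot\rangle$ is the inner product of
$L^2(\partial\Omega)$, linear in the first argument, or the dual pairing that
extends it. A function on $\Omega$ inside this bracket stands for its trace.
The subscript $\diamond$ indicates zero mean on $\partial\Omega$. For
$\epsilon>0$ we identify $\Hd{-\epsilon}$ with the antidual of $\Hd{\epsilon}$,
so that operators from $\Hd{\epsilon}$ to $\Hd{-\epsilon}$ correspond to bounded
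sesquilinear forms on $\Hd{\epsilon}$. As $\Hd{\epsilon}$ is densely and
continuously embedded in $\Ld$, there is a continuous embedding
\begin{equation}\label{eq:embedding}
  \LL(\Ld)\hookrightarrow\LL(\Hd{\epsilon},\Hd{-\epsilon}).
\end{equation}
Increasing $\epsilon$ only weakens the statements below, so the proofs assume
$0<\epsilon\le\frac12$.

\section{The setting and main results}\label{sec:setting}

We collect the standard facts about the ND map that will be needed, define $L$,
and state the theorem of \cite{GHK20} and its two corollaries with explicit
constants.

\subsection{Neumann-to-Dirichlet operator}

Let $\sigma\in L^\infty_+(\Omega)$ and $f\in\Ld$. By the Lax--Milgram lemma and
the Poincar\'e inequality, exactly one $u\in H^1(\Omega)$ with mean-free trace
satisfies
\begin{equation}\label{eq:neumann}
  \int_\Omega\sigma\nabla u\cdot\nabla\overline v\dd x=\langle f,v\rangle
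  \qquad\text{for all } v\in H^1(\Omega).
\end{equation}
The solution operator $N(\sigma)\colon f\mapsto u$ is bounded from $\Ld$ to
$H^1(\Omega)$, and the ND map is $\Lambda(\sigma)f:=u|_{\partial\Omega}$. The
choice $v=N(\sigma)g$ gives
\begin{equation}\label{eq:energy}
  \int_\Omega\sigma\nabla N(\sigma)f\cdot\overline{\nabla N(\sigma)g}\dd x
  =\langle f,\Lambda(\sigma)g\rangle,\qquad f,g\in\Ld.
\end{equation}
Thus $\Lambda(\sigma)\in\LL(\Ld)$ is self-adjoint and nonnegative. It is compact
and injective because the trace map $H^1(\Omega)\to L^2(\partial\Omega)$ is
compact and has dense range. Consequently, $\Ld$ has an orthonormal basis
$\{\phi_k\}_{k\in\N}$ with $\Lambda(\sigma)\phi_k=\lambda_k\phi_k$, where
$\lambda_1\ge\lambda_2\ge\dots>0$ and $\lambda_k\to0$.

Solely in order to state Corollary~\ref{cor:formula} in its original form, we
also recall the derivative of the ND map \cite[Section~2]{HM18}:
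\begin{equation}\label{eq:DLambda}
  \langle D\Lambda(\sigma;\xi)f,g\rangle
  =-\int_\Omega\xi\,\nabla N(\sigma)f\cdot\overline{\nabla N(\sigma)g}\dd x,
  \qquad\xi\in L^\infty(\Omega).
\end{equation}

\subsection{Logarithmic forward operator and the main results}

For each $\sigma\in L^\infty_+(\Omega)$ and $\epsilon>0$ there is a constant
$C=C(\Omega,\sigma,\epsilon)$ such that
\begin{equation}\label{eq:defined}
  \sum_{k=1}^\infty|\log\lambda_k|\,|\langle f,\phi_k\rangle|^2
  \le C\|f\|_{H^\epsilon(\partial\Omega)}^2,\qquad f\in\Hd{\epsilon};
\end{equation}
see \cite{HM18} or Appendix~\ref{app:defined}. The size of $C$ plays no role in
what follows. By \eqref{eq:defined}, the Hermitian form
\[
  \langle\log\Lambda(\sigma)f,g\rangle
  :=\sum_{k=1}^\infty\log(\lambda_k)\,\langle f,\phi_k\rangle\,
  \overline{\langle g,\phi_k\rangle},\qquad f,g\in\Hd{\epsilon},
\]
converges absolutely and defines a bounded operator from $\Hd{\epsilon}$ to
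$\Hd{-\epsilon}$.

\begin{definition}[\cite{HM18,GHK20}]
The \emph{completely logarithmic forward map} is
$L(\kappa):=\log\Lambda(\e^\kappa)$, $\kappa\in L^\infty(\Omega)$.
\end{definition}

The following theorem contains \cite[Theorem~2.2]{GHK20}, where
\eqref{eq:local} is obtained with an unspecified constant $C(\Omega,R)$ in place
of $\e^R$.

\begin{theorem}\label{thm:main}
For every $\epsilon>0$, the map
$L\colon L^\infty(\Omega)\to\LL(\Hd{\epsilon},\Hd{-\epsilon})$ is Fr\'echet
differentiable. Its derivative $DL(\kappa;\,\cdot\,)$ belongs to
$\LL(L^\infty(\Omega),\LL(\Ld))$, and
\begin{equation}\label{eq:global}
  \|DL(\kappa_2;\,\cdot\,)-DL(\kappa_1;\,\cdot\,)\|_{\LL(L^\infty(\Omega),\LL(\Ld))}
  \le\|\kappa_2-\kappa_1\|_\infty
\end{equation}
for all $\kappa_1,\kappa_2\in L^\infty(\Omega)$. In particular, if
$\|\kappa_1\|_\infty,\|\kappa_2\|_\infty\le R$, then
\begin{equation}\label{eq:local}
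  \|DL(\kappa_2;\,\cdot\,)-DL(\kappa_1;\,\cdot\,)\|_{\LL(L^\infty(\Omega),\LL(\Ld))}
  \le\e^R\|\e^{\kappa_2}-\e^{\kappa_1}\|_\infty.
\end{equation}
\end{theorem}

We also recover \cite[Corollaries~2.3 and~2.5]{GHK20}, the first of them with
global bounds.

\begin{corollary}\label{cor:relative}
Fix $\kappa_0\in L^\infty(\Omega)$. Then $\kappa\mapsto L(\kappa)-L(\kappa_0)$
is a continuously Fr\'echet differentiable map from $L^\infty(\Omega)$ to
$\LL(\Ld)$, with self-adjoint values and with derivative $DL$. For all
$\kappa,\eta\in L^\infty(\Omega)$,
\begin{align}
  \|L(\kappa+\eta)-L(\kappa)\|_{\LL(\Ld)}&\le\|\eta\|_\infty,\label{eq:lip}\\
  \|L(\kappa+\eta)-L(\kappa)-DL(\kappa;\eta)\|_{\LL(\Ld)}
  &\le\tfrac12\|\eta\|_\infty^2.\label{eq:taylor}
\end{align}
\end{corollary}

\begin{corollary}\label{cor:formula}
Let $\kappa,\eta\in L^\infty(\Omega)$, and let $\{\lambda_k,\phi_k\}_{k\in\N}$
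be an orthonormal eigensystem of $\Lambda(\e^\kappa)$. Then
\[
  DL(\kappa;\eta)f=\sum_{j=1}^\infty\sum_{k=1}^\infty c_{j,k}\,
  \langle f,\phi_k\rangle\,
  \langle D\Lambda(\e^\kappa;\eta\e^\kappa)\phi_k,\phi_j\rangle\,\phi_j,
  \qquad f\in\Ld,
\]
where $c_{j,k}=(\log\lambda_j-\log\lambda_k)/(\lambda_j-\lambda_k)$ if
$\lambda_j\ne\lambda_k$, and $c_{j,k}=1/\lambda_j$ otherwise.
\end{corollary}

\section{The Robin problem and the isometry \texorpdfstring{$V_\kappa$}{V}}
\label{sec:robin}

This section contains the three lemmas on which the proof rests.

\subsection{Definition and basic properties}

Let $\kappa\in L^\infty(\Omega)$, and abbreviate $\Lambda=\Lambda(\e^\kappa)$.
For $t>0$ and $f\in\Ld$, set
\[
  u_\kappa^f(t):=N(\e^\kappa)(I+t\Lambda)^{-1}f,\qquad
  T_\kappa(t):=\Lambda(I+t\Lambda)^{-1}.
\]
The operator $T_\kappa(t)$ is self-adjoint, and $T_\kappa(t)f$ is the trace of
$u=u_\kappa^f(t)$. Since $(I+t\Lambda)^{-1}f=f-tT_\kappa(t)f$, equation
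\eqref{eq:neumann} says that $u$ solves the Robin problem
\begin{equation}\label{eq:robin}
  \int_\Omega\e^\kappa\nabla u\cdot\nabla\overline v\dd x+t\langle u,v\rangle
  =\langle f,v\rangle\qquad\text{for all } v\in H^1(\Omega).
\end{equation}
We collect these solutions into a single field,
\[
  (V_\kappa f)(t):=\e^{\kappa/2}\nabla u_\kappa^f(t),\qquad t>0,
\]
which is a continuous function of $t$ with values in $L^2(\Omega)^d$. Let
$\HH:=L^2((0,\infty)\times\Omega)^d$. Functions in $L^\infty(\Omega)$ act on
$\HH$ by multiplication, and the operator norm of such a multiplier is its
$L^\infty$ norm.

\begin{lemma}\label{lem:isometry}
The operator $V_\kappa\colon\Ld\to\HH$ is a linear isometry.
\end{lemma}

\begin{proof}
Apply \eqref{eq:energy} with both currents equal to $(I+t\Lambda)^{-1}f$, and
integrate in $t$:
\[
  \|V_\kappa f\|_\HH^2
  =\sum_{k=1}^\infty|\langle f,\phi_k\rangle|^2
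   \int_0^\infty\frac{\lambda_k}{(1+t\lambda_k)^2}\dd t
  =\sum_{k=1}^\infty|\langle f,\phi_k\rangle|^2
  =\|f\|_{L^2(\partial\Omega)}^2.\qedhere
\]
\end{proof}

\subsection{Dependence on the log-conductivity}

Let $\kappa,\eta\in L^\infty(\Omega)$ be arbitrary, and write
$\sigma=\e^\kappa$ and $\tilde\sigma=\e^{\kappa+\eta}$. The Hilbert space
adjoint of $V_\kappa$ is denoted by $V_\kappa^*\colon\HH\to\Ld$.

\begin{lemma}\label{lem:difference}
The difference $L(\kappa+\eta)-L(\kappa)$ extends to a bounded operator on
$\Ld$, namely
\[
  L(\kappa+\eta)-L(\kappa)=-2\,V_\kappa^*\sinh(\eta/2)\,V_{\kappa+\eta}.
\]
\end{lemma}

\begin{proof}
Let $f,g\in\Hd{\epsilon}$. For $\lambda>0$ we have
\[
  \log\lambda=\int_0^\infty\Big(\frac{\lambda}{1+t\lambda}-\frac1{1+t}\Big)\dd t,
\]
and the integrand does not change sign. Hence \eqref{eq:defined} and the
Cauchy--Schwarz inequality justify the use of Fubini's theorem in the series
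defining $L(\kappa)$, which gives
\begin{equation}\label{eq:logintegral}
  \langle L(\kappa)f,g\rangle
  =\int_0^\infty\Big(\langle T_\kappa(t)f,g\rangle
  -\frac{\langle f,g\rangle}{1+t}\Big)\dd t.
\end{equation}
The same formula holds for $\kappa+\eta$.

Fix $t>0$, and put $\tilde u=u_{\kappa+\eta}^f(t)$ and $u=u_\kappa^g(t)$. Test
the equation \eqref{eq:robin} for $\tilde u$ with $u$. Then test the equation
for $u$ with $\tilde u$ and take complex conjugates. The results are
\begin{align*}
  \int_\Omega\tilde\sigma\nabla\tilde u\cdot\nabla\overline u\dd x
  +t\langle\tilde u,u\rangle
  &=\langle f,u\rangle=\langle T_\kappa(t)f,g\rangle,\\
  \int_\Omega\sigma\nabla\tilde u\cdot\nabla\overline u\dd x
  +t\langle\tilde u,u\rangle
  &=\langle\tilde u,g\rangle=\langle T_{\kappa+\eta}(t)f,g\rangle.
\end{align*}
Subtracting and using
$\tilde\sigma-\sigma=2\sinh(\eta/2)\sqrt{\tilde\sigma\sigma}$, we find
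\[
  \big\langle(T_{\kappa+\eta}(t)-T_\kappa(t))f,g\big\rangle
  =-2\int_\Omega\sinh(\eta/2)\,(V_{\kappa+\eta}f)(t)\cdot
  \overline{(V_\kappa g)(t)}\dd x.
\]
Integrate over $t>0$. The left-hand side becomes
$\langle(L(\kappa+\eta)-L(\kappa))f,g\rangle$ by \eqref{eq:logintegral}, and the
right-hand side becomes $-2(\sinh(\eta/2)V_{\kappa+\eta}f,V_\kappa g)_\HH$ by
Lemma~\ref{lem:isometry}.
\end{proof}

\begin{lemma}\label{lem:lipschitz}
We have $\|V_{\kappa+\eta}-V_\kappa\|_{\LL(\Ld,\HH)}\le\frac12\|\eta\|_\infty$.
\end{lemma}

\begin{proof}
This time let $\tilde u=u_{\kappa+\eta}^f(t)$ and $u=u_\kappa^f(t)$ correspond
to the same $f\in\Ld$. Subtract their equations \eqref{eq:robin} and test with
$\tilde u-u$:
\[
  \int_\Omega(\tilde\sigma\nabla\tilde u-\sigma\nabla u)\cdot
  \overline{\nabla(\tilde u-u)}\dd x
  =-t\|\tilde u-u\|_{L^2(\partial\Omega)}^2\le0.
\]
In terms of $\tilde E=\sqrt{\tilde\sigma}\,\nabla\tilde u$ and
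$E=\sqrt\sigma\,\nabla u$, the real part of the integrand is
\[
  |\tilde E|^2+|E|^2-2\cosh(\eta/2)\re(\tilde E\cdot\overline E)
  =|\tilde E-E|^2-4\sinh^2(\eta/4)\re(\tilde E\cdot\overline E).
\]
Integration over $t>0$ and the Cauchy--Schwarz inequality therefore give
\[
  \|V_{\kappa+\eta}f-V_\kappa f\|_\HH^2
  \le4\sinh^2(\|\eta\|_\infty/4)\,\|V_{\kappa+\eta}f\|_\HH\,\|V_\kappa f\|_\HH.
\]
By Lemma~\ref{lem:isometry}, this means
$\|V_{\kappa+\eta}-V_\kappa\|\le2\sinh(\|\eta\|_\infty/4)$. Applying this bound
to $n$ equal steps from $\kappa$ to $\kappa+\eta$ improves it to
$2n\sinh(\|\eta\|_\infty/(4n))$, which tends to $\frac12\|\eta\|_\infty$ as
$n\to\infty$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

In this section $\|\cdot\|$ is the norm of $\LL(\Ld)$. Recall that $V_\kappa$
and $V_\kappa^*$ have norm one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define
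\begin{equation}\label{eq:DL}
  DL(\kappa;\eta):=-V_\kappa^*\,\eta\,V_\kappa\in\LL(\Ld).
\end{equation}
This is linear in $\eta$, and $\|DL(\kappa;\eta)\|\le\|\eta\|_\infty$. By
Lemma~\ref{lem:difference},
\[
  L(\kappa+\eta)-L(\kappa)-DL(\kappa;\eta)
  =-V_\kappa^*\big(2\sinh(\eta/2)-\eta\big)V_{\kappa+\eta}
   -V_\kappa^*\,\eta\,(V_{\kappa+\eta}-V_\kappa).
\]
The first term on the right has norm $O(\|\eta\|_\infty^3)$ as $\eta\to0$, and
the second has norm at most $\frac12\|\eta\|_\infty^2$ by
Lemma~\ref{lem:lipschitz}. Hence
\begin{equation}\label{eq:remainder}
  \|L(\kappa+\eta)-L(\kappa)-DL(\kappa;\eta)\|=O(\|\eta\|_\infty^2).
\end{equation}
In view of \eqref{eq:embedding}, $L$ is Fr\'echet differentiable with derivative
\eqref{eq:DL}.

Next,
\[
  DL(\kappa_2;\eta)-DL(\kappa_1;\eta)
  =-(V_{\kappa_2}-V_{\kappa_1})^*\,\eta\,V_{\kappa_2}
   -V_{\kappa_1}^*\,\eta\,(V_{\kappa_2}-V_{\kappa_1}).
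\]
By Lemma~\ref{lem:lipschitz}, each term on the right has norm at most
$\frac12\|\kappa_2-\kappa_1\|_\infty\|\eta\|_\infty$, which proves
\eqref{eq:global}. Finally, \eqref{eq:local} follows because
$|b-a|\le\e^R|\e^b-\e^a|$ for $a,b\in[-R,R]$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:relative}]
The operator $L(\kappa)-L(\kappa_0)$ is bounded on $\Ld$ by
Lemma~\ref{lem:difference}. It is self-adjoint because its form is Hermitian on
the dense subspace $\Hd{\epsilon}$. Continuous differentiability in $\LL(\Ld)$
is the content of \eqref{eq:remainder} and \eqref{eq:global}. Thus
\[
  L(\kappa+\eta)-L(\kappa)=\int_0^1DL(\kappa+s\eta;\eta)\dd s.
\]
The integrand has norm at most $\|\eta\|_\infty$ and differs from
$DL(\kappa;\eta)$ by at most $s\|\eta\|_\infty^2$ in norm. This gives
\eqref{eq:lip} and \eqref{eq:taylor}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
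Since $(V_\kappa\phi_k)(t)=(1+t\lambda_k)^{-1}\e^{\kappa/2}\nabla
N(\e^\kappa)\phi_k$, formulas \eqref{eq:DL} and \eqref{eq:DLambda} yield
\[
  \langle DL(\kappa;\eta)\phi_k,\phi_j\rangle
  =\langle D\Lambda(\e^\kappa;\eta\e^\kappa)\phi_k,\phi_j\rangle
   \int_0^\infty\frac{\mathrm{d}t}{(1+t\lambda_j)(1+t\lambda_k)}.
\]
The integral equals $c_{j,k}$. The claim is now the expansion of the bounded
operator $DL(\kappa;\eta)$ in the basis $\{\phi_k\}_{k\in\N}$.
\end{proof}

\section{Concluding remarks}

The constant in \eqref{eq:lip} cannot be lowered, since
$DL(\kappa;1)=-V_\kappa^*V_\kappa=-I$. Changing the sign of $L$ gives the same
results for the logarithm of the Dirichlet-to-Neumann map.

The concluding section of \cite{GHK20} asks for favorable second-order bounds on
$L$. The estimates \eqref{eq:global} and \eqref{eq:taylor} are bounds of this
kind that depend neither on the domain nor on the background conductivity. They
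concern the worst case, however, and do not by themselves account for the
comparisons of mean errors reported in \cite{HM18}.

\appendix

\section{The logarithmic forward map is well defined}\label{app:defined}

We prove \eqref{eq:defined} for $0<\epsilon\le\frac12$ by interpolation, as in
\cite{HM18}. By \eqref{eq:energy}, the fields
$\sqrt{\sigma/\lambda_k}\,\nabla N(\sigma)\phi_k$, $k\in\N$, are orthonormal in
$L^2(\Omega)^d$. Given $f\in H^{1/2}(\partial\Omega)$, choose $v\in H^1(\Omega)$
with trace $f$ and
$\|v\|_{H^1(\Omega)}\le C(\Omega)\|f\|_{H^{1/2}(\partial\Omega)}$. Then
\eqref{eq:neumann} and Bessel's inequality give
\[
  \sum_{k=1}^\infty\lambda_k^{-1}|\langle f,\phi_k\rangle|^2
  \le\int_\Omega\sigma|\nabla v|^2\dd x
  \le C(\Omega,\sigma)\|f\|_{H^{1/2}(\partial\Omega)}^2.
\]
Write $\ell^2(w_k)$ for the sequence space with squared norm
$\sum_kw_k|a_k|^2$. The map $f\mapsto(\langle f,\phi_k\rangle)_{k\in\N}$ is thus
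bounded from $H^{1/2}(\partial\Omega)$ to $\ell^2(\lambda_k^{-1})$, and it is
also bounded from $L^2(\partial\Omega)$ to $\ell^2$. For $0<\theta<1$, the real
interpolation spaces are
\[
  \big(L^2(\partial\Omega),H^{1/2}(\partial\Omega)\big)_{\theta,2}
  =H^{\theta/2}(\partial\Omega),\qquad
  \big(\ell^2,\ell^2(\lambda_k^{-1})\big)_{\theta,2}=\ell^2(\lambda_k^{-\theta}),
\]
with equivalent norms; see \cite[Theorem~B.11]{McLean00} and
\cite[Theorem~5.4.1]{BL76}, respectively. Hence the same map is bounded from
$H^\epsilon(\partial\Omega)$ to $\ell^2(\lambda_k^{-2\epsilon})$. This implies
\eqref{eq:defined}, because $\lambda^{2\epsilon}|\log\lambda|$ is bounded on
$(0,\lambda_1]$.

\begin{thebibliography}{99}

\bibitem{Alessandrini88}
G.~Alessandrini.
\newblock Stable determination of conductivity by boundary measurements.
\newblock {\em Appl. Anal.}, 27:153--172, 1988.

\bibitem{BL76}
J.~Bergh and J.~L\"ofstr\"om.
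\newblock {\em Interpolation Spaces: An Introduction}.
\newblock Springer-Verlag, 1976.

\bibitem{Borcea02}
L.~Borcea.
\newblock Electrical impedance tomography.
\newblock {\em Inverse Problems}, 18:R99--R136, 2002.

\bibitem{Cheney99}
M.~Cheney, D.~Isaacson, and J.~C. Newell.
\newblock Electrical impedance tomography.
\newblock {\em SIAM Rev.}, 41:85--101, 1999.

\bibitem{GHK20}
H.~Garde, N.~Hyv\"onen, and T.~Kuutela.
\newblock On regularity of the logarithmic forward map of electrical impedance
tomography.
\newblock {\em SIAM J. Math. Anal.}, 52(1):197--220, 2020.
\newblock Results are numbered as in arXiv:1904.06926.

\bibitem{GM08}
F.~Gesztesy and M.~Mitrea.
\newblock Generalized Robin boundary conditions, Robin-to-Dirichlet maps, and
Krein-type resolvent formulas for Schr\"odinger operators on bounded Lipschitz
domains.
\newblock arXiv:0803.3179, 2008.

\bibitem{HM18}
N.~Hyv\"onen and L.~Mustonen.
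\newblock Generalized linearization techniques in electrical impedance
tomography.
\newblock {\em Numer. Math.}, 140:95--120, 2018.

\bibitem{LLR18}
N.~Lashkari, H.~Liu, and S.~Rajagopal.
\newblock Perturbation theory for the logarithm of a positive operator.
\newblock arXiv:1811.05619, 2018.

\bibitem{McLean00}
W.~McLean.
\newblock {\em Strongly Elliptic Systems and Boundary Integral Equations}.
\newblock Cambridge University Press, 2000.

\bibitem{Pedersen00}
G.~K. Pedersen.
\newblock Operator differentiable functions.
\newblock {\em Publ. RIMS, Kyoto Univ.}, 36:139--157, 2000.

\bibitem{Uhlmann09}
G.~Uhlmann.
\newblock Electrical impedance tomography and Calder\'on's problem.
\newblock {\em Inverse Problems}, 25(12):123011, 2009.

\end{thebibliography}

\end{document}
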